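\documentclass{amsart}
\usepackage{amssymb,amsmath,mathrsfs}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\algebra}{\mathscr{A}^{\mathscr{S}}}
\newcommand{\Kbar}{\overline{K}_0}
\DeclareMathOperator{\diag}{diag}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}
\title[Classification of noncommutative solenoids]{A Short Proof of the Classification of Noncommutative Solenoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

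\begin{abstract}
Noncommutative solenoids are the twisted group C*-algebras of $\Z[1/N]^2$. We give a short proof of their classification up to *-isomorphism, due to Latr\'emoli\`ere and Packer. One explicit path of $2\times 2$ unitary matrices shows that $K_0$ modulo the class of the unit is $\Z[1/N]$, and that every tracial state induces on this group the character which defines the twist. The argument is the same for all $N$ and all twists, rational or not, and it uses no Rieffel projection. We also show that the common subsequences in the original statement must be understood to respect the connecting maps: without this convention the statement fails for $N=6$.
\end{abstract}
\maketitle

\section{Introduction}

The rotation C*-algebra $A_\theta$ determines $\theta\in\R/\Z$ up to sign. For irrational $\theta$, this goes back to the projections constructed by Rieffel \cite{Rieffel81} and to the work of Pimsner and Voiculescu \cite{PV80}; Yin \cite{Yin86} later showed that $K_0$, with its unit and its trace, settles the rational case as well. Latr\'emoli\`ere and Packer \cite{LP} replaced $\Z^2$ by $\Z[1/N]^2$, called the resulting twisted group C*-algebras \emph{noncommutative solenoids}, and classified them by the same invariant \cite[Theorem 4.2]{LP}. They write a noncommutative solenoid as an inductive limit of rotation algebras, follow Rieffel projections through the limit, realize $K_0$ as a subgroup of $\Z[1/N]^2$ built from the digits of an $N$-adic integer, and compute the trace in these coordinates.

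Other proofs are available for parts of this family. Carrillo Rouse, Guillaume and Renault \cite{CGR} obtain the irrational case, for $N$ prime, from their classification of the dimension groups involved. Floricel and Melanson \cite{FM} treat a family of irrational examples by describing the connecting maps as exterior powers, through a deformation to commutative tori. The $K$-theory and the trace can also be extracted from Elliott's general theorem on twisted C*-algebras of torsion-free Abelian groups \cite{Elliott84}. The rational case is the delicate one. There the trace is not injective on $K_0(A_\theta)$, so comparing traces does not identify the connecting maps.

In this paper, we prove the whole classification from one formula. We keep from \cite{LP} the inductive limit, the invariant, and the idea of passing to the quotient of $K_0$ by the class of the unit. We work in this quotient from the start, so $K_0$ itself is never computed. In place of a Rieffel projection, we attach a loop of unitaries to two unitaries which commute up to a scalar. For commuting unitaries, it is the classical commutator loop representing the Bott element, a topological form of Milnor's symbol \cite{Milnor71}. Its trace is given by the integral of de la Harpe and Skandalis \cite{HS84}, as in Exel's trace formulas \cite{Exel87,Exel93} (see also \cite{HuaLin}). Our observation is that the loop can be written so as to make sense, as a path, when one of the unitaries is only an isometry. The same formula then lifts the loop to the Toeplitz extension, where its endpoint is a diagonal matrix. A single winding number gives both the generator and the connecting maps, for every angle. Beyond basic $K$-theory, we rely only on the Pimsner--Voiculescu theorem on the Toeplitz extension, which also underlies the earlier computations.

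\bigskip Our conventions are as follows. The set $\N$ contains $0$, and $\R/\Z$ is identified with $[0,1)$ when convenient.

\begin{definition}
For an integer $N>1$, we write $\Q_N$ for the subring $\Z[1/N]$ of $\Q$, and we set:
\[
\Xi_N=\left\{(\alpha_n)_{n\in\N}\in(\R/\Z)^\N : \forall n\in\N\;\; N\alpha_{n+1}=\alpha_n\right\}\text{.}
\]
The \emph{character} of $\alpha\in\Xi_N$ is the group morphism $\chi_\alpha:\Q_N\to\R/\Z$ given by $\chi_\alpha(p/N^k)=p\alpha_k$.
\end{definition}

Section 2 translates the condition on subsequences used in \cite{LP} into a condition on characters. Section 3 contains all the $K$-theory, and Section 4 deduces the classification. One point of the statement needs care: the term ``common subsequence'' is not defined in \cite{LP}, and we give it the meaning required by the intertwining argument there. If it meant only equality of terms, one implication of the theorem would be false. We end with a counterexample, and with a proof that the distinction can matter only for certain aperiodic rational sequences.

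\section{Characters of the $N$-adic rationals}

\begin{notation}
Let $\Lambda=(\Lambda_m)_{m\in\N}$ be a sequence of primes. We write $\pi_m=\Lambda_0\cdots\Lambda_{m-1}$, with $\pi_0=1$, and $\Q_\Lambda=\bigcup_m\pi_m^{-1}\Z$. The group of sequences $\gamma$ in $\R/\Z$ with $\Lambda_m\gamma_{m+1}=\gamma_m$ for all $m$ is denoted by $\Xi_\Lambda$. Each $\gamma\in\Xi_\Lambda$ has a character $\chi_\gamma:\Q_\Lambda\to\R/\Z$, given by $\chi_\gamma(p/\pi_m)=p\gamma_m$.
\end{notation}

Any two terms of such a sequence are linked by a specified integer, and a subsequence inherits these integers.

\begin{definition}\label{common}
Two sequences $\alpha\in\Xi_R$ and $\gamma\in\Xi_\Lambda$ have a \emph{common subsequence} when there are strictly increasing sequences $(n_j)$ and $(m_j)$ in $\N$ such that, for all $j$, we have $\alpha_{n_j}=\gamma_{m_j}$ and:
\begin{equation}\label{links}
R^{n_{j+1}-n_j}=\pi_{m_{j+1}}/\pi_{m_j}\text{.}
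\end{equation}
\end{definition}

\begin{proposition}\label{dictionary}
Let $R>1$ be an integer and $\alpha,\beta\in\Xi_R$. The following are equivalent:
\begin{enumerate}
\item There is a unit $u$ of the ring $\Q_R$ with $\chi_\alpha(x)=\chi_\beta(ux)$ for all $x\in\Q_R$.
\item There are a sequence $\Lambda$, whose range is the set of prime factors of $R$, and $\gamma\in\Xi_\Lambda$ which has a common subsequence with $\alpha$ and a common subsequence with $\beta$ or $-\beta$.
\end{enumerate}
\end{proposition}

\begin{proof}
Assume (1). Write $u=\varepsilon a/R^k$, where $\varepsilon=\pm1$, $k\in\N$, and $a>0$ divides $R^l$ for some $l\geq1$. Let $\Lambda$ repeat forever the list of the prime factors of $R^l/a$ followed by those of $a$, with multiplicity. Set $\gamma_m=\chi_\beta(\varepsilon/\pi_m)$, so that $\gamma\in\Xi_\Lambda$. For each $j>k$, both $R^{lj}$ and $R^{lj}/a$ occur among the $\pi_m$, and the corresponding terms of $\gamma$ are:
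\[
\chi_\beta(\varepsilon R^{-lj})=\varepsilon\beta_{lj}
\quad\text{and}\quad
\chi_\beta(uR^{k-lj})=\alpha_{lj-k}\text{.}
\]
Along either subsequence, both sides of Identity (\ref{links}) equal $R^l$. This proves (2).

Assume (2), and let $(n_j)$ and $(m_j)$ be as in Definition (\ref{common}). The number $c=\pi_{m_j}/R^{n_j}$ is a unit of $\Q_R$ which does not depend on $j$. Thus $\Q_\Lambda=c^{-1}\Q_R=\Q_R$. The equality $\chi_\alpha(x)=\chi_\gamma(x/c)$ holds for the generators $x=R^{-n_j}$ of $\Q_R$, hence for all $x$. Likewise, $\chi_\beta(\varepsilon x)=\chi_\gamma(x/d)$ for a sign $\varepsilon$ and a unit $d$. So (1) holds with $u=\varepsilon d/c$.
\end{proof}

\section{The $K$-theory of noncommutative solenoids}

\begin{definition}[\cite{LP}]
Let $N>1$ be an integer and $\alpha\in\Xi_N$. The \emph{noncommutative solenoid} $\algebra_\alpha$ is the universal C*-algebra generated by unitaries $W_x$, for $x=(x_1,x_2)\in\Q_N^2$, subject to:
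\begin{equation}\label{relations}
W_xW_y=\exp\left(2i\pi\chi_\alpha(x_1y_2)\right)W_{x+y}\text{.}
\end{equation}
\end{definition}

The scalar in Relation (\ref{relations}) is the multiplier $\Psi_\alpha(x,y)$ of \cite{LP}. The algebra $\algebra_\alpha$ has a tracial state, namely the vector state of the point mass at $0$ in the twisted regular representation on $\ell^2(\Q_N^2)$, which vanishes on $W_x$ for $x\neq0$.

\begin{notation}
For a unital C*-algebra $B$, we set $\Kbar(B)=K_0(B)/\Z[1]$. A tracial state $\tau$ of $B$ induces a morphism $\overline\tau:\Kbar(B)\to\R/\Z$.
\end{notation}

We use the loop picture of $K_0$ \cite[Section 9]{Blackadar}. Bott periodicity identifies $K_0(B)$ with the fundamental group, based at $1$, of the stable unitary group of $B$, a projection $p$ corresponding to the loop $t\in[0,1]\mapsto\exp(2i\pi tp)$. In this picture, boundary maps and traces take the following form.
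\begin{itemize}
\item If $B$ is the quotient of a unital C*-algebra by an ideal $J$, the boundary map $\delta:K_0(B)\to K_1(J)$ is computed by lifting a loop to a path of unitaries starting at $1$ and taking the class of the endpoint.
\item If $\tau$ is a tracial state, extended to matrices by summing over the diagonal, then $K_0(\tau)$ sends the class of a smooth loop $\ell$ to:
\[
\Delta(\ell)=\frac1{2i\pi}\int_0^1\tau(\ell_t^\ast\ell_t')\,dt
\]
by \cite[Lemme 1]{HS84}. This integral is defined for all smooth paths of unitaries. It turns pointwise products into sums, by the Leibniz rule and the trace property.
\end{itemize}

\bigskip Here is the formula on which the proof rests.

\begin{definition}
Let $s$ be an isometry and $v$ a unitary in a unital C*-algebra $B$, with $sv=e^{2i\pi\theta}vs$ for some $\theta\in[0,1)$. For $t\in[0,1]$, let $r_t$ be the scalar $2\times2$ matrix of the rotation by $\pi t/2$. With $w=\diag(v,1)$ and $y_t=r_t\diag(1,s)r_t^\ast$, we define:
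\[
L_t(s,v)=\diag(e^{2i\pi\theta t},1)\;w\;\left(y_tw^\ast y_t^\ast+1-y_ty_t^\ast\right)\text{.}
\]
\end{definition}

A unital *-morphism $\varphi$ plainly carries $L(s,v)$ to $L(\varphi(s),\varphi(v))$.

\begin{lemma}\label{path}
The path $L(s,v)$ consists of unitaries, starts at $1$, and ends at:
\begin{equation}\label{endpoint}
L_1(s,v)=\diag\left(ss^\ast+e^{2i\pi\theta}v(1-ss^\ast),\,1\right)\text{.}
\end{equation}
If $s$ is unitary, it is a loop, and its class $b(s,v)\in\Kbar(B)$ satisfies $\overline\tau(b(s,v))=\theta$ for every tracial state $\tau$ of $B$.
\end{lemma}

\begin{proof}
The last factor of $L_t(s,v)$ is unitary because $y_t$ is an isometry. As $y_0=\diag(1,s)$, this factor is $w^\ast$ at $t=0$. As $y_1=\diag(s,1)$, it is $\diag(sv^\ast s^\ast+1-ss^\ast,1)$ at $t=1$. Identity (\ref{endpoint}) follows, since $e^{2i\pi\theta}vsv^\ast=s$.

If $s$ is unitary, then $L_1(s,v)=1$ and $L_t(s,v)=\diag(e^{2i\pi\theta t},1)\,wy_tw^\ast y_t^\ast$. The first factor contributes $\theta$ to $\Delta$, the constants $w$ and $w^\ast$ contribute $0$, and the contributions of $y$ and $y^\ast$ cancel.
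\end{proof}

Let $\theta\in[0,1)$, rational or not. The rotation algebra $A_\theta=C(\T)\rtimes\Z$ is universal for two unitaries with $UV=e^{2i\pi\theta}VU$, where $V$ generates $C(\T)$. Let $S$ be the unilateral shift on $\ell^2(\N)$, and let $\mathcal K$ be the algebra of compact operators, with matrix units $e_{jk}$. Let $\mathcal T_\theta\subseteq A_\theta\otimes C^\ast(S)$ be generated by $s=U\otimes S$ and $v=V\otimes1$. The theorem of Pimsner and Voiculescu on crossed products by $\Z$ (\cite[Section 2]{PV80}; see also \cite{KS97}) gives in this case an exact sequence:
\begin{equation}\label{toeplitz}
0\longrightarrow C(\T)\otimes\mathcal K\longrightarrow\mathcal T_\theta\longrightarrow A_\theta\longrightarrow0\text{,}
\end{equation}
whose maps are $f\otimes e_{jk}\mapsto s^jf(v)(1-ss^\ast)s^{\ast k}$ and $s\mapsto U$, $v\mapsto V$, and it asserts that $f\in C(\T)\mapsto f(v)\in\mathcal T_\theta$ induces an isomorphism in $K$-theory. In particular, $K_0(\mathcal T_\theta)=\Z[1]$.

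\begin{lemma}\label{rotation}
For every $\theta\in[0,1)$, the group $\Kbar(A_\theta)$ is infinite cyclic with generator $b(U,V)$, and $b(U^n,V^n)=n^2\,b(U,V)$ for all $n\geq1$.
\end{lemma}

\begin{proof}
Identify $K_1(C(\T)\otimes\mathcal K)$ with $\Z$ by the winding number of the determinant. Since $K_0(\mathcal T_\theta)=\Z[1]$, the boundary map of Sequence (\ref{toeplitz}) induces an injection $\delta:\Kbar(A_\theta)\to\Z$.

The path $L(s^n,v^n)$ lifts the loop $L(U^n,V^n)$. Let $\lambda=e^{2i\pi\theta}$. We have $1-s^ns^{\ast n}=\sum_{j=0}^{n-1}s^j(1-ss^\ast)s^{\ast j}$ and $v^ns^j=\lambda^{-nj}s^jv^n$. So, by Identity (\ref{endpoint}), the upper left entry of the endpoint of this path is:
\[
s^ns^{\ast n}+\sum_{j=0}^{n-1}\lambda^{n(n-j)}\,s^jv^n(1-ss^\ast)s^{\ast j}\text{.}
\]
In the unitization of $C(\T)\otimes\mathcal K$, this is the function:
\[
z\in\T\longmapsto\diag\bigl(\underbrace{\lambda^{n^2}z^n,\ldots,\lambda^{2n}z^n,\lambda^nz^n}_{n\text{ entries}},1,1,\ldots\bigr)\text{,}
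\]
whose determinant has winding number $n^2$. Hence $\delta(b(U^n,V^n))=n^2$. The case $n=1$ shows that $\delta$ is an isomorphism sending $b(U,V)$ to $1$, and both claims follow.
\end{proof}

\begin{theorem}\label{invariant}
Let $N>1$ be an integer and $\alpha\in\Xi_N$. There is a group isomorphism $\kappa_\alpha:\Q_N\to\Kbar(\algebra_\alpha)$ such that $\overline\tau\circ\kappa_\alpha=\chi_\alpha$ for every tracial state $\tau$ of $\algebra_\alpha$.
\end{theorem}

\begin{proof}
The unitaries $U_k=W_{(N^{-k},0)}$ and $V_k=W_{(0,N^{-k})}$ satisfy:
\[
U_kV_k=e^{2i\pi\alpha_{2k}}V_kU_k\text{,}\qquad U_k=U_{k+1}^N\text{,}\qquad V_k=V_{k+1}^N\text{.}
\]
Conversely, any unitaries with these properties give a solution of Relation (\ref{relations}), namely $W_{(p/N^k,q/N^k)}=V_k^qU_k^p$. Thus $\algebra_\alpha$ has the universal property of the inductive limit of the algebras $A_{\alpha_{2k}}$ under the maps $U\mapsto U^N$, $V\mapsto V^N$.

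The functor $K_0$ is continuous, and hence so is $\Kbar$ for unital maps. By Lemma (\ref{rotation}), the group $\Kbar(\algebra_\alpha)$ is therefore the limit of:
\[
\Z\xrightarrow{\;N^2\;}\Z\xrightarrow{\;N^2\;}\Z\xrightarrow{\;N^2\;}\cdots
\]
and $\kappa_\alpha(N^{-2k})=b(U_k,V_k)$ defines an isomorphism from $\Q_N$ onto it. By Lemma (\ref{path}), we have $\overline\tau(\kappa_\alpha(N^{-2k}))=\alpha_{2k}=\chi_\alpha(N^{-2k})$, and the numbers $N^{-2k}$ generate $\Q_N$.
\end{proof}

\section{The classification theorem}

We can now prove \cite[Theorem 4.2]{LP}, which is the equivalence of the first two assertions below.

\begin{theorem}\label{classification}
Let $N,M>1$ be integers, $\alpha\in\Xi_N$ and $\beta\in\Xi_M$. The following are equivalent:
\begin{enumerate}
\item There is a *-isomorphism from $\algebra_\alpha$ onto $\algebra_\beta$.
\item The same primes divide $N$ and $M$, and the following holds for $R=\gcd(N,M)$ and the sequences $\alpha',\beta'\in\Xi_R$ given by $\alpha'_n=(N/R)^n\alpha_n$ and $\beta'_n=(M/R)^n\beta_n$. For some sequence $\Lambda$ whose range is the set of prime factors of $R$, some $\gamma\in\Xi_\Lambda$ has a common subsequence with $\alpha'$ and a common subsequence with $\beta'$ or $-\beta'$.
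\item We have $\Q_N=\Q_M$, and there is a unit $u$ of this ring with $\chi_\alpha(x)=\chi_\beta(ux)$ for all $x\in\Q_N$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\varphi:\algebra_\alpha\to\algebra_\beta$ be a *-isomorphism. The group isomorphism $\kappa_\beta^{-1}\circ\Kbar(\varphi)\circ\kappa_\alpha:\Q_N\to\Q_M$, like any morphism between subgroups of $\Q$, is the multiplication by a rational number $u$. Then $\Q_M=u\Q_N$ is stable under division by $N$, so it contains $\Q_N$. By symmetry $\Q_N=\Q_M$, and so $u$ is a unit. Let $\tau$ be a tracial state of $\algebra_\beta$. Theorem (\ref{invariant}), applied to $\tau\circ\varphi$ and to $\tau$, gives:
\[
\chi_\alpha(x)=\overline\tau\left(\Kbar(\varphi)(\kappa_\alpha(x))\right)=\overline\tau(\kappa_\beta(ux))=\chi_\beta(ux)\text{.}
\]
Thus (1) implies (3).

If (3) holds, the automorphism $(x_1,x_2)\mapsto(ux_1,x_2)$ of $\Q_N^2$ matches Relation (\ref{relations}) for $\alpha$ with the same relation for $\beta$. So $W_{(x_1,x_2)}\mapsto W_{(ux_1,x_2)}$ extends to a *-isomorphism, and (1) holds.

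Last, $\Q_N=\Q_M$ exactly when the same primes divide $N$ and $M$, and this ring is then $\Q_R$. In that case $\alpha'_n=\chi_\alpha(R^{-n})$, so $\chi_{\alpha'}=\chi_\alpha$, and likewise $\chi_{\beta'}=\chi_\beta$. Hence (2) and (3) are equivalent by Proposition (\ref{dictionary}).
\end{proof}

For prime numbers, we recover the statement in the form given in \cite{LP13}.

\begin{corollary}
Let $N,M$ be primes, $\alpha\in\Xi_N$ and $\beta\in\Xi_M$. Then $\algebra_\alpha$ and $\algebra_\beta$ are *-isomorphic if and only if $N=M$ and, up to sign, one of $\alpha,\beta$ is obtained from the other by deleting finitely many initial terms.
\end{corollary}

\begin{proof}
The units of $\Q_N$ are the numbers $\pm N^k$ with $k\in\Z$. For $k\in\N$, the map $x\mapsto\chi_\beta(N^{-k}x)$ is the character of $(\beta_{n+k})_{n\in\N}$.
\end{proof}

\bigskip The proof of the classification is complete. It remains to justify our reading of its statement. Call \emph{weak form} of Assertion (2) of Theorem (\ref{classification}) the assertion obtained by dropping Identity (\ref{links}) from Definition (\ref{common}). By the theorem, *-isomorphic noncommutative solenoids always satisfy the weak form. The converse is false.

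\begin{example}
Let $N=M=6$. For $n,k\in\N$, let $c_{n,k}$ be the unique element of $2^{-n}\Z/\Z$ with $3^kc_{n,k}=2^{-n}$. Define $\alpha,\beta\in\Xi_6$ by $\alpha_n=c_{n,n}$ and $\beta_n=11\alpha_n$. Let $\Lambda$ consist of successive blocks, the $n$th of which ($n\geq1$) is a single $2$ followed by $2^n$ copies of $3$. Define $\gamma\in\Xi_\Lambda$ by $\gamma_m=c_{n,k}$ when $\pi_m=2^n3^k$.

Along the $n$th block, $\gamma$ takes all the values $3^j/2^n$ with $j\in\N$. One of them is $\alpha_n$. So is $\beta_n$, because $11$ is a power of $3$ modulo $2^n$: indeed $11\equiv3 \pmod 8$, and $9$ generates the group of residues congruent to $1$ modulo $8$. Hence the weak form holds.

If $\algebra_\alpha$ and $\algebra_\beta$ were *-isomorphic, then by Theorem (\ref{classification}) the character $\chi_\alpha$ would vanish on $(11u-1)\Q_6$ for some $u\in\Q_6$. This ideal is nonzero since $1/11\notin\Q_6$, so it has finite index. Yet $\chi_\alpha$ has infinite range, since $\alpha_n$ has order $2^n$.
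\end{example}

In this example, $2$ divides denominators of $\alpha$ and $3$ does not. The two readings can differ only in such a situation. In particular, they agree when $\alpha$ is irrational, when $\alpha$ is periodic, and when $N$ is a power of a prime.

\begin{proposition}
Let $\alpha\in\Xi_N$ and $\beta\in\Xi_M$ satisfy the weak form of Assertion (2). Then $\algebra_\alpha$ and $\algebra_\beta$ are *-isomorphic in each of the following cases:
\begin{enumerate}
\item[(a)] $\alpha$ is irrational,
\item[(b)] $\alpha$ is rational, and every prime factor of $N$ divides the order of some $\alpha_n$,
\item[(c)] $\alpha$ is rational, and no prime factor of $N$ divides the order of any $\alpha_n$.
\end{enumerate}
\end{proposition}

\begin{proof}
In each of $\alpha'$, $\gamma$ and $\pm\beta'$, every term is a multiple of every later term. So the three sequences generate the same subgroup $G$ of $\R/\Z$, which is the range of $\chi_\alpha$.

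Let $t$ and $t'$ be consecutive terms of one of the two shared subsequences. Each side of Identity (\ref{links}) is a positive integer $a$ which divides a power of $R$ and satisfies $at'=t$. In Case (a), there is only one such integer. In Case (b), after discarding finitely many terms, every prime factor of $R$ divides $\operatorname{ord}(t)=\operatorname{ord}(t')/\gcd(a,\operatorname{ord}(t'))$. This forces $a$ to divide $\operatorname{ord}(t')$, so that $a=\operatorname{ord}(t')/\operatorname{ord}(t)$ is again unique. In both cases Identity (\ref{links}) holds, and Theorem (\ref{classification}) applies.

In Case (c), multiplication by $R$ is bijective on $G$. So $G$ is a $\Q_R$-module and $\chi_\alpha,\chi_\beta$ are $\Q_R$-linear. Within each of the three sequences, any two terms differ by multiplication by a unit of $\Q_R$. Hence $\alpha'_0=u\beta'_0$ for some unit $u$, and $\chi_\alpha(x)=x\alpha'_0=\chi_\beta(ux)$. This is Assertion (3) of Theorem (\ref{classification}).
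\end{proof}

\end{document}
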